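\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,graphicx}

\newcommand{\rtr}{\Gamma}
\newcommand{\ltr}{{\reflectbox{$\scriptstyle\Gamma$}}}
\newcommand{\ftr}{{\mathrm T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Freeness of partial transposes]
{On the freeness of partial transposes:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingo and Popa that a unitarily
invariant ensemble of random matrices, its transpose and its two partial
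transposes are asymptotically free when the number and the size of the blocks
tend to infinity. The same computation gives the limit distribution of the
partial transposes. It rests on one exact moment formula and one application
of the rank--nullity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $b$ and $d$ be positive integers, and identify the $bd\times bd$ matrices
with $M_b(\C)\otimes M_d(\C)$. The right and left \emph{partial transposes}
are the linear maps
\[
(Y\otimes Y')^{\rtr}=Y\otimes (Y')^{\ftr},\qquad
(Y\otimes Y')^{\ltr}=Y^{\ftr}\otimes Y'.
\]
Their composition is the ordinary transpose. They are of interest in quantum
information theory because a state whose partial transpose is not positive
must be entangled \cite{peres}.

Aubrun \cite{aubrun} found that the partial transpose of a large Wishart
matrix follows a shifted semicircle law, and in \cite{mps} that of a Haar
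unitary was shown to be asymptotically circular. Other laws appear when one of
$b,d$ stays fixed (see \cite{bn}, \cite{anv}, \cite{az}). For $b,d\to\infty$,
Mingo and Popa \cite[Theorem 4.3]{mp} obtained the general rule: for unitarily
invariant ensembles with the bounded cumulants property, partial transposition
keeps the free cumulants of orders one and two and makes all the others vanish
in the limit. This is Theorem \ref{thm:limit} below.

The same authors had shown that a unitarily invariant ensemble is
asymptotically free from its transpose \cite{mp-transpose}, and that
$A,A^\ftr,A^\rtr,A^\ltr$ are asymptotically free when $A$ is a complex Wishart
matrix \cite{mp-wishart}. The main result of \cite{mp}, Theorem 4.7 there and
Theorem \ref{thm:free} here, extends the second statement to unitarily
invariant ensembles. Its proof expands moments over pairs of pairings by the
Weingarten formula, draws on \cite{mps} and \cite{mp-transpose}, classifies
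the blocks that survive, and removes them inductively. Nechita and Park
\cite{np} later gave another proof, for any number of tensor factors and under
a factorization hypothesis, through their theory of tensor free cumulants and
tensor freeness.

The purpose of this paper is to give a simpler proof. We write the expectation
of a product of traces as a single sum over permutations (Lemma
\ref{lem:formula}), and we find its leading terms by the rank--nullity theorem
(Lemma \ref{lem:count}). The formula is then used twice: without transposes it
identifies its own coefficients as free cumulants in the limit, and with
transposes it gives both theorems. The Weingarten function, pairings, the
genus formula and the geodesics of the symmetric group are not needed. No
result on random matrices is quoted, and from free probability we use only the
basic properties of free cumulants.

Several ingredients are borrowed. The coefficients in Lemma \ref{lem:schur}
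are, up to normalization, the matricial cumulants of Capitaine and Casalis
\cite{cc1}, \cite{cc2} and Gabriel \cite{gabriel}. Their convergence to free
cumulants (Lemma \ref{lem:coeff}) is known from those papers (see also
\cite{collins}), and they replace the Weingarten calculus in
\cite[Section 5.2]{cdg}. The closest model for our argument is the Wishart
computation in \cite{mp-wishart}. It contains the splitting of each term into
a power of $b$ and a power of $d$, the explanation of the semicircle law by
reversal of cycles, and the one-trace case of Lemma \ref{lem:count}, proved
there by doubling the indices and applying the genus formula and a theorem of
Biane \cite{biane}. Biane's theorem is itself the case of Lemma
\ref{lem:count} without transposes, and the use of subspaces to study that
case goes back to Brady and Watt \cite{bw}. What we add is the direct proof of
Lemma \ref{lem:count}, in which the transposes cost one telescoping sum, and
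the observation that this one lemma does all the asymptotic work.

Three sections follow. Section 2 (Preliminaries) recalls free cumulants and
the form that unitary invariance imposes on moments of entries. Section 3
(Auxiliary lemmata) proves the moment formula and the dimension count.
Section 4 (Main results) deduces the two theorems.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\#\sigma$ for the number of cycles of
$\sigma\in S_m$, fixed points included. On $M\times M$ matrices,
$\tr=M^{-1}\Tr$. For $\tau\in S_m$ put
\begin{equation}\label{eq:trtau}
\tr_\tau(X_1,\dots,X_m)
=M^{-\#\tau}\sum_{i\in[M]^m}\ \prod_{s=1}^m[X_s]_{i_s,i_{\tau(s)}}.
\end{equation}
This is the product of $\tr(X_{s_1}\cdots X_{s_n})$ over the cycles
$(s_1,\dots,s_n)$ of $\tau$.

\subsection{Review of free cumulants}\label{sec:free}

Let $\varphi$ be a unital linear functional on a unital algebra, and let
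$NC(m)$ be the set of non-crossing partitions of $[m]$. The free cumulants
$\kappa_n$ are determined recursively, as polynomials in the moments, by
\begin{equation}\label{eq:mc}
\varphi(x_1\cdots x_m)=\sum_{\rho\in NC(m)}\
\prod_{\{s_1<\dots<s_n\}\in\rho}\kappa_n(x_{s_1},\dots,x_{s_n}).
\end{equation}
Unital subalgebras are free if and only if their mixed cumulants vanish
\cite[Theorem 11.16]{ns}. It is enough to check this on generators: they then
have the same cumulants, hence the same moments, as in the free product.

We restate \eqref{eq:mc} in terms of permutations. If $s\ne t$ lie in one
cycle of $\tau\in S_m$, the \emph{arc} from $s$ to $t$ is the possibly empty
set $\{\tau(s),\dots,\tau^{k-1}(s)\}$, where $k\ge1$ is least with
$\tau^k(s)=t$. Write $\pi\le\tau$ if
\begin{itemize}
\item each cycle of $\pi$ is contained in a cycle of $\tau$, and
\item whenever $\pi(s)\ne s$, the arc from $s$ to $\pi(s)$ is
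$\pi$-invariant.
\end{itemize}
Such an arc omits $s$, so it omits the whole $\pi$-cycle of $s$. The
definition therefore says that each cycle of $\pi$ follows the cyclic order of
$\tau$, and that the gaps between its consecutive elements are unions of other
cycles of $\pi$. Thus choosing $\pi\le\tau$ is the same as choosing a
non-crossing partition of each cycle of $\tau$. In particular $\tau\le\tau$,
and every other $\pi\le\tau$ has more cycles than $\tau$.

Suppose that $\varphi$ is a trace. Rotations preserve $NC(n)$, so each
$\kappa_n$ is cyclically invariant. Given $x_1,\dots,x_m$, we may then define
$\varphi_\tau$ and $\kappa_\tau$ as the products of
$\varphi(x_{s_1}\cdots x_{s_n})$, respectively of
$\kappa_n(x_{s_1},\dots,x_{s_n})$, over the cycles $(s_1,\dots,s_n)$ of
$\tau$. Applying \eqref{eq:mc} to each cycle gives
\begin{equation}\label{eq:mctau}
\varphi_\tau=\sum_{\sigma\le\tau}\kappa_\sigma .
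\end{equation}

\subsection{Unitary invariance}

The entries of our random matrices have finite moments of all orders. As in
\cite{mp}, a family of $M\times M$ random matrices is \emph{unitarily
invariant} if the joint moments of the entries do not change when all the
matrices are conjugated by the same deterministic unitary. The next lemma is
the easy case of Schur--Weyl duality; we include its classical proof.

\begin{lemma}\label{lem:schur}
Let $X_1,\dots,X_m$ belong to a unitarily invariant family, with $M\ge m$. For
$\sigma\in S_m$ put
\[
K(\sigma)=M^{m-\#\sigma}\;\E\prod_{s=1}^m[X_s]_{s,\sigma(s)}.
\]
Then for all $i,j\in[M]^m$,
\begin{equation}\label{eq:schur}
\E\prod_{s=1}^m[X_s]_{i_s,j_s}
=\sum_{\sigma\in S_m}M^{\#\sigma-m}K(\sigma)
\prod_{s=1}^m\delta_{j_s,\,i_{\sigma(s)}}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $T=\E(X_1\otimes\dots\otimes X_m)$ commutes with $Y^{\otimes m}$
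for unitary $Y$. It then does so for every $Y$, since a polynomial in the
entries of $Y$ that vanishes on the unitary group is zero. (Put $Y=e^H$; an
entire function that vanishes for skew-Hermitian $H$ is zero.)

Let $e_1,\dots,e_M$ be the standard row vectors. Commutation with diagonal $Y$
shows that row $(1,\dots,m)$ of $T$ is supported on the rearrangements of
$(1,\dots,m)$, so
\[
(e_1\otimes\dots\otimes e_m)\,T=\sum_{\sigma\in S_m}M^{\#\sigma-m}K(\sigma)\;
e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(m)}.
\]
Choose $Y$ with $e_sY=e_{i_s}$ for $s\in[m]$. Multiplying on the right by
$Y^{\otimes m}$ gives row $i$ of $T$, and its entry $j$ is \eqref{eq:schur}.
\end{proof}

\section{Auxiliary lemmata}

Let $M=bd$, and identify $[M]$ with $[b]\times[d]$. Following
\cite{mp-wishart}, we record by a sign whether each tensor factor is
transposed:
\[
X^{(1,1)}=X,\quad X^{(1,-1)}=X^\rtr,\quad
X^{(-1,1)}=X^\ltr,\quad X^{(-1,-1)}=X^\ftr.
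\]
The pair of signs is called the \emph{type}. All four maps commute with
$X\mapsto X^*$.

Fix $\sigma,\tau\in S_m$ and $\theta\in\{1,-1\}^m$. For $v\in\R^m$ define the
row and column coordinates at position $s$ by
\[
\big(r_s(v),c_s(v)\big)=
\begin{cases}
(v_s,\ v_{\tau(s)})&\text{if }\theta_s=1,\\
(v_{\tau(s)},\ v_s)&\text{if }\theta_s=-1,
\end{cases}
\]
and put
\begin{align*}
W_\theta(\sigma,\tau)
&=\{v\in\R^m:\ c_s(v)=r_{\sigma(s)}(v)\text{ for all }s\in[m]\},\\
g_\theta(\sigma,\tau)
&=\#\tau+(m-\#\sigma)-\dim W_\theta(\sigma,\tau).
\end{align*}

\begin{lemma}\label{lem:formula}
In the setting of Lemma \ref{lem:schur}, for all $\tau\in S_m$ and
$\theta,\eta\in\{1,-1\}^m$,
\begin{equation}\label{eq:main}
\E\tr_\tau\big(X_1^{(\theta_1,\eta_1)},\dots,X_m^{(\theta_m,\eta_m)}\big)
=\sum_{\sigma\in S_m}K(\sigma)\,
b^{-g_\theta(\sigma,\tau)}\,d^{-g_\eta(\sigma,\tau)}.
\end{equation}
\end{lemma}

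\begin{proof}
Expand the left side by \eqref{eq:trtau}, with $i_s=(\alpha_s,\beta_s)$,
$\alpha\in[b]^m$ and $\beta\in[d]^m$. The $s$-th factor is the entry of $X_s$
in row $(r_s(\alpha),r_s(\beta))$ and column $(c_s(\alpha),c_s(\beta))$, where
the signs $\theta$ are used for $\alpha$ and the signs $\eta$ for $\beta$. By
\eqref{eq:schur}, a permutation $\sigma$ contributes
$M^{-\#\tau+\#\sigma-m}K(\sigma)$ for each pair with
$\alpha\in W_\theta(\sigma,\tau)$ and $\beta\in W_\eta(\sigma,\tau)$. Every
equation defining these spaces sets two coordinates equal, so there are
$b^{\dim W_\theta(\sigma,\tau)}d^{\dim W_\eta(\sigma,\tau)}$ such pairs.
\end{proof}

If $\theta$ is constant on each cycle of $\sigma$, let $\sigma_\theta$ be
obtained from $\sigma$ by reversing the cycles on which $\theta=-1$.

\begin{lemma}\label{lem:count}
We have $g_\theta(\sigma,\tau)\ge0$. Equality holds if and only if $\theta$ is
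constant on each cycle of $\sigma$ and $\sigma_\theta\le\tau$.
\end{lemma}

\begin{proof}
Write $W=W_\theta(\sigma,\tau)$, and define $\Delta:\R^m\to\R^m$ by
\[
(\Delta v)_s=c_s(v)-r_s(v)=\theta_s\,(v_{\tau(s)}-v_s).
\]
Its kernel consists of the vectors constant on each cycle of $\tau$, and has
dimension $\#\tau$. Let $Z$ be the space of vectors with sum zero over each
cycle of $\sigma$; it has dimension $m-\#\sigma$. For $v\in W$ we have
$(\Delta v)_s=r_{\sigma(s)}(v)-r_s(v)$, so $\Delta W\subseteq Z$. By
rank--nullity, $g_\theta(\sigma,\tau)\ge0$, with equality if and only if
\[
\text{(a)}\ \ \ker\Delta\subseteq W
\qquad\text{and}\qquad
\text{(b)}\ \ \Delta W=Z.
\]

On $\ker\Delta$ we have $r_s(v)=c_s(v)=v_s$. So (a) says exactly that each
cycle of $\sigma$ is contained in a cycle of $\tau$. Next, for every $v$,
\[
\sum_s\theta_s(\Delta v)_s=\sum_s(v_{\tau(s)}-v_s)=0 .
\]
So (b) forces $\theta$ to be orthogonal to $Z$, that is, constant on each
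cycle of $\sigma$.

Both sides of the asserted equivalence thus imply (a) and the constancy of
$\theta$ on the cycles of $\sigma$. Assume these two properties and put
$\pi=\sigma_\theta$. It remains to show that (b) holds if and only if
$\pi\le\tau$. The equation $c_s(v)=r_{\sigma(s)}(v)$ now reads
$v_{\tau(t)}=v_{\pi(t)}$, with $t=s$ if $\theta_s=1$ and $t=\sigma(s)$ if
$\theta_s=-1$. Hence
\[
W=\{v:\ v\circ\tau=v\circ\pi\}.
\]
The space $Z$ is spanned by the differences $e_s-e_{\pi(s)}$ of standard basis
vectors, for $\pi(s)\ne s$. Fix such an $s$, let $I$ be the arc from $s$ to
$\pi(s)$, and let $v$ be the indicator vector $1_{I\cup\{\pi(s)\}}$. Then
\[
v\circ\tau=e_s+1_I,\qquad v\circ\pi=e_s+1_{\pi^{-1}(I)},\qquad
\Delta v=\theta_s\,(e_s-e_{\pi(s)}).
\]
By (a), $\Delta v\in\Delta W$ if and only if $v\in W$. So
$e_s-e_{\pi(s)}\in\Delta W$ if and only if $I$ is $\pi$-invariant. Requiring
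this for all such $s$ is the definition of $\pi\le\tau$.
\end{proof}

\section{Main results}

\subsection{Framework}

Let $(A_{1,N},\dots,A_{R,N})_N$ be a sequence of $R$-tuples of
$M_N\times M_N$ random matrices. By a \emph{letter} we mean one of the $2R$
sequences $A_{k,N}$, $A_{k,N}^*$; the index $N$ is usually omitted. The
hypotheses of \cite{mp} are the following.
\begin{enumerate}
\item[$(\mathfrak c1)$] For each $N$ the letters form a unitarily invariant
family, and $M_N=b_Nd_N$ with $b_N\to\infty$ and $d_N\to\infty$.
\item[$(\mathfrak c2)$] (\emph{Bounded cumulants property.}) For all
non-commutative polynomials $P_1,P_2,\dots$ in the letters, the expectation
$\E\tr P_1$ and each classical cumulant $k_n(\Tr P_1,\dots,\Tr P_n)$,
$n\ge2$, stay bounded as $N\to\infty$.
\end{enumerate}
No relation between the growth rates of $b_N$ and $d_N$ is assumed.

Suppose that $(\mathfrak c2)$ holds and that the joint $*$-moments converge,
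meaning that $\E\tr P$ converges for every polynomial $P$ in the letters. The
limits define a trace $\varphi$ on the free algebra with $2R$ generators; we
write $x_s$ for the generator that corresponds to a letter $X_s$. Then for all
letters $X_1,\dots,X_m$ and all $\tau\in S_m$,
\begin{equation}\label{eq:fact}
\lim_{N\to\infty}\E\tr_\tau(X_1,\dots,X_m)=\varphi_\tau .
\end{equation}
Indeed, expand the expectation in classical cumulants of normalized traces.
Those of order one converge, and those of order $n\ge2$ are $O(M_N^{-n})$.

\begin{lemma}\label{lem:coeff}
Assume $(\mathfrak c1)$ and \eqref{eq:fact}. For letters $X_1,\dots,X_m$, the
coefficients $K_N(\sigma)$ of Lemma \ref{lem:schur} converge to
$\kappa_\sigma$.
\end{lemma}

\begin{proof}
With all signs equal to $1$, \eqref{eq:main} is the square linear system
\[
\E\tr_\tau(X_1,\dots,X_m)
=\sum_{\sigma\in S_m}M_N^{-g_{\mathbf 1}(\sigma,\tau)}K_N(\sigma),
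\qquad\tau\in S_m.
\]
By Lemma \ref{lem:count}, its matrix converges to
$(1_{\sigma\le\tau})_{\tau,\sigma}$. This limit is invertible: when $S_m$ is
listed by number of cycles, it is triangular with ones on the diagonal. The
left side converges to $\varphi_\tau$. So $K_N$ converges to the unique
solution of the limit system, which is $(\kappa_\sigma)_\sigma$ by
\eqref{eq:mctau}.
\end{proof}

\begin{proposition}\label{prop:all}
Assume $(\mathfrak c1)$ and \eqref{eq:fact}. The letters, their transposes and
their partial transposes have a joint limit distribution with respect to
$\E\circ\tr$. The limit of the free cumulant
$\kappa_n\big(X_1^{(\theta_1,\eta_1)},\dots,X_n^{(\theta_n,\eta_n)}\big)$ is
zero unless the $n$ types coincide. If they coincide, the limit is
\begin{equation}\label{eq:table}
\begin{cases}
\kappa_n(x_1,\dots,x_n)&\text{for the type }(1,1),\\
\kappa_n(x_n,\dots,x_1)&\text{for the type }(-1,-1),\\
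\kappa_n(x_1,\dots,x_n)&\text{for the other two types, if }n\le2,\\
0&\text{for the other two types, if }n\ge3.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Take $\tau=\gamma=(1,2,\dots,m)$ in \eqref{eq:main}. Since $b_N,d_N\to\infty$,
Lemmata \ref{lem:count} and \ref{lem:coeff} give
\[
\lim_{N\to\infty}
\E\tr\big(X_1^{(\theta_1,\eta_1)}\cdots X_m^{(\theta_m,\eta_m)}\big)
=\sum_\sigma\kappa_\sigma ,
\]
where the sum is over those $\sigma$ for which the type is constant on each
cycle, $\sigma_\theta\le\gamma$, and $\sigma_\eta\le\gamma$.

These conditions say that the cycles of $\sigma$ form a partition
$\rho\in NC(m)$, that each block has a single type, and that each of the two
signs of this type prescribes the cyclic order of the block: increasing for
$1$, decreasing for $-1$. If the signs agree, exactly one cycle on the block
is allowed. If they differ, the increasing and decreasing cycles must be
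equal, which happens exactly when the block has at most two elements.

The limit is therefore the sum over $\rho\in NC(m)$ of the product, over the
blocks of $\rho$, of the values listed in the statement. Since \eqref{eq:mc}
determines the free cumulants, these values are the free cumulants of the
limit distribution. They are also the limits of the free cumulants at finite
$N$, because cumulants are polynomials in moments.
\end{proof}

\subsection{Limit distribution of the partial transpose}

Here only the moments of orders one and two are required to converge.

\begin{theorem}\label{thm:limit}
Assume $(\mathfrak c1)$ and $(\mathfrak c2)$, and that the limits
$\mu(X)=\lim_N\E\tr X$ and $\mu(X,Y)=\lim_N\E\tr(XY)$ exist for all letters
$X,Y$. Then for all letters $X_1,\dots,X_m$, the free cumulants with respect
to $\E\circ\tr$ satisfy
\[
\lim_{N\to\infty}\kappa_m\big(X_1^\rtr,\dots,X_m^\rtr\big)=
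\begin{cases}
\mu(X_1)&\text{if }m=1,\\
\mu(X_1,X_2)-\mu(X_1)\mu(X_2)&\text{if }m=2,\\
0&\text{if }m\ge3.
\end{cases}
\]
\end{theorem}

\begin{proof}
By $(\mathfrak c2)$, each of the countably many joint $*$-moments is bounded
in $N$. So every subsequence has a further subsequence along which they all
converge. Along it \eqref{eq:fact} holds, and Proposition \ref{prop:all} gives
the stated limit. This limit does not depend on the subsequence.
\end{proof}

\begin{remark}
Since $(X^\rtr)^*=(X^*)^\rtr$, the theorem describes the whole joint limit
$*$-distribution of $A_{1,N}^\rtr,\dots,A_{R,N}^\rtr$. For one self-adjoint
ensemble it is a shifted semicircle law, possibly of variance zero.
\end{remark}

\subsection{Asymptotic free independence}

\begin{theorem}\label{thm:free}
Assume $(\mathfrak c1)$ and $(\mathfrak c2)$, and that the joint $*$-moments
of $(A_{1,N},\dots,A_{R,N})$ converge. Then the four tuples
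\[
(A_{k,N})_{k\in[R]},\quad (A_{k,N}^\ftr)_{k\in[R]},\quad
(A_{k,N}^\rtr)_{k\in[R]},\quad (A_{k,N}^\ltr)_{k\in[R]}
\]
are asymptotically $*$-free with respect to $\E\circ\tr$.
\end{theorem}

\begin{proof}
The hypotheses give \eqref{eq:fact}. Each tuple, together with its adjoints,
consists of the matrices $X^{(\theta,\eta)}$ of one type, with $X$ a letter.
By Proposition \ref{prop:all} the joint limit distribution exists, and every
free cumulant that mixes types vanishes in it. By Section \ref{sec:free}, this
is freeness.
\end{proof}

The case of independent ensembles, \cite[Corollary 4.8]{mp}, follows from the
same formula.

\begin{corollary}
Let $(A_N)_N$ and $(B_N)_N$ be independent, and let each satisfy the
hypotheses of Theorem \ref{thm:free}, with the same $b_N$ and $d_N$. Then the
eight matrices $A_N^{(\theta,\eta)}$, $B_N^{(\theta,\eta)}$, where
$\theta,\eta\in\{1,-1\}$, are asymptotically $*$-free.
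\end{corollary}

\begin{proof}
By independence, the pair satisfies $(\mathfrak c1)$. Given letters
$X_1,\dots,X_m$ of the pair, let $J$ be the set of positions occupied by $A_N$
or $A_N^*$. The expectation defining $K_N(\sigma)$ factors over $J$ and its
complement. By \eqref{eq:schur} it vanishes unless $\sigma(J)=J$, and in that
case $K_N(\sigma)$ is the product of the coefficients of the two restrictions
of $\sigma$. Lemma \ref{lem:coeff}, applied to each ensemble, gives
$K_N(\sigma)\to\kappa_\sigma$, where the cumulants are those of the free
product $\varphi$ of the two limit distributions. Now \eqref{eq:main} with all
signs $1$, Lemma \ref{lem:count} and \eqref{eq:mctau} give \eqref{eq:fact} for
the pair. So Proposition \ref{prop:all} applies, and the cumulants in
\eqref{eq:table} vanish whenever they involve both ensembles.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:free} uses $(\mathfrak c2)$ only through
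\eqref{eq:fact}. It also applies to $\ell$ tensor factors whose dimensions all
tend to infinity. Formula \eqref{eq:main} then contains one power of each
dimension, a type consists of $\ell$ signs, and a block with three or more
elements survives only if all $\ell$ signs agree. Hence the $2^\ell$ partial
transposes are asymptotically $*$-free, as found in \cite{np}.
\end{remark}

\end{document}
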